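\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{definition*}{Definition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\SP}{\texttt{SP}_{\Z}}

\title{Sums and products along a matching: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alon, Angel, Benjamini and Lubetzky showed that a lower bound of order $n^{1/2+\delta}$ for the sum-product of a matching over the integers would give one of order $n^{1+\delta}$ in the Erd\H{o}s--Szemer\'edi problem. They also showed that the sum-product of a matching with $n$ edges is at most $n/(\log n)^{\varepsilon}$ for some $\varepsilon>0$.

We give short, self-contained proofs of both statements. The first follows from a single computation of an expectation. For the second, we replace the multiplication table theorem by an explicit list of pairs indexed by the edges of a cube, which also improves the bound to $O(n/\log n)$.
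\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sums and products along a graph}
Erd\H{o}s and Szemer\'edi \cite{ES} conjectured that every set $A$ of $n$ integers satisfies $\max\{|A+A|,|A\times A|\}\geq n^{2-o(1)}$, where $A+A$ and $A\times A$ are its sets of pairwise sums and products. They also asked what happens when only the pairs joined in a prescribed graph are counted. The corresponding graph parameter was studied by Alon, Angel, Benjamini and Lubetzky \cite{AABL}, whose notation we use.

\begin{definition*}[Sum-product of a graph]
A \emph{labeling} of a graph $G=(V,E)$ is an assignment $(a_v)_{v\in V}$ of distinct integers to its vertices. The \emph{sum} and the \emph{product} of an edge $uv$ are $a_u+a_v$ and $a_ua_v$. We write $\SP(G)$ for the least $m$ such that, under some labeling, the edges of $G$ have at most $m$ distinct sums and at most $m$ distinct products.
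\end{definition*}

Let $K_n$ be the complete graph on $n$ vertices, and let $M_n$ be the matching with $n$ edges. A labeling of $M_n$ is just a list of $n$ disjoint pairs of integers. Since a pair is determined by its sum and product, $\sqrt n\leq\SP(M_n)\leq n$.

Assuming the Bombieri--Lang conjecture, the lower bound was raised to $\Omega(n^{4/7})$ in \cite{AABL}, and then to $\Omega(n^{3/5})$ by Shkredov and Solymosi \cite{SS}. In the other direction, a construction of Alon, Ruzsa and Solymosi \cite{ARS} gives $n$ distinct pairs with $n^{4/5+o(1)}$ sums and products (see \cite{ARS2,SS}). Those pairs overlap, however, so they do not form a labeling of $M_n$.

\subsection{Upper bounds for a matching}
The first main theorem of \cite{AABL} asserts that $\SP(M_n)=O(\SP(K_n)/\sqrt n)$, and that $\SP(M_n)\leq n/(\log n)^{\varepsilon}$ for some fixed $\varepsilon>0$ and all large $n$. We prove it in the following stronger form.

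\begin{maintheorem}\label{thm-main}
For every $n\geq2$,
\begin{align}
\SP(M_n)&\leq 43\,\SP(K_n)/\sqrt n~,\label{eq-dense}\\
\SP(M_n)&\leq 8n/\log_2 n~.\label{eq-log}
\end{align}
Consequently, if $\SP(M_n)=\Omega(n^{1/2+\delta})$ for some $\delta>0$, then all sets $A$ of $n$ integers satisfy $\max\{|A+A|,|A\times A|\}=\Omega(n^{1+\delta})$.
\end{maintheorem}

The last assertion is immediate from \eqref{eq-dense}, as $\max\{|A+A|,|A\times A|\}\geq\SP(K_n)$. Inequality \eqref{eq-log} shows that every $\varepsilon<1$ is admissible. We know of no earlier proof of either bound other than the one in \cite{AABL}.

In \cite{AABL}, the sub-linear bound rests on Erd\H{o}s's theorem that the $N\times N$ multiplication table has $O(N^2/(\log N)^{c})$ distinct entries for some $c>0$. A greedy lemma on edge-coloured graphs then extracts a matching. This gives $\varepsilon$ up to $c/2$, which by Ford's work \cite{Ford} is about $0.043$ at best. Here we write the matching down directly. The only arithmetic needed is Goldbach's observation that the Fermat numbers are pairwise coprime, and we include its one-line proof.

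The proof of the reduction to $K_n$ in \cite{AABL} keeps a random subset of the sums. It controls the degrees of the resulting graph by large deviation estimates and its size by Chebyshev's inequality, and then chooses the products by the greedy lemma. We sample the sums and the products simultaneously. The surviving graph is then nearly a matching already, and linearity of expectation replaces all three tools.

Several ingredients are borrowed. Sampling the sums at a rate of order $1/\sqrt D$, where $D$ bounds the degrees, is the idea of \cite{AABL}. In \cite[Section 2]{ARS} a graph is thinned by keeping the most popular $p$-fraction of both its sums and its products, and the pairs used there exploit the cancellation $(ut)(z/t)=uz$, as ours do. Our final step is the standard deletion method \cite[Chapter 3]{AS}. Gaining a logarithm from the edges of a cube is familiar from the unit distance problem.

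\subsection{Organization}
Section~\ref{sec-proof} proves \eqref{eq-log} and then \eqref{eq-dense}. The two arguments are independent and rely on no outside results. Section~\ref{sec-conclusion} contains some closing remarks.

\section{Two upper bounds for a matching}\label{sec-proof}

\subsection{Pairs along a cube: proof of \eqref{eq-log}}
We attach a number to each vertex of the $k$-dimensional cube, and a pair of integers to each edge. The sum of the pair will be the number at the upper endpoint, and its product will be the square of the number at the lower endpoint.

\begin{lemma}\label{lem-cube}
For every $k\geq1$ there are $k2^{k-1}$ disjoint pairs of positive integers with at most $2^k$ sums and at most $2^k$ products.
\end{lemma}

\begin{proof}
For $j\in J=\{0,\ldots,k-1\}$ let $t_j=2^{2^j}$ and $f_j=t_j^2+1$. If $i<j$ then $t_j^2$ is an even power of $t_i^2$, so $f_j\equiv2\pmod{f_i}$. As the $f_j$ are odd, they are pairwise coprime. For $I\subseteq J$ put
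\[
w_I=\prod_{j\in I}f_j\prod_{j\in J\setminus I}t_j~.
\]
To each of the $k2^{k-1}$ choices of $I\subseteq J$ and $i\in J\setminus I$, assign the pair of positive integers
\[
\{\,w_It_i~,~w_I/t_i\,\}~.
\]
Its sum is $w_If_i/t_i=w_{I\cup\{i\}}$ and its product is $w_I^2$. Hence there are at most $2^k$ sums and at most $2^k$ products.

To see that no integer is used twice, let $x=w_It_i^{\pm1}$. The odd part of $x$ is $\prod_{j\in I}f_j$, so $x$ determines $I=\{j\in J: f_j\mid x\}$. The quotient $x/w_I=t_i^{\pm1}$ then determines $i$ and the sign.
\end{proof}

For example, $k=2$ gives the pairs $\{4,16\}$, $\{2,32\}$, $\{5,80\}$, $\{17,68\}$, with sums $20,34,85$ and products $64,400,1156$.

Given $n\geq2$, let $k\geq2$ be the least integer with $k2^{k-1}\geq n$, and keep $n$ of the pairs in Lemma~\ref{lem-cube}. By minimality, $(k-1)2^{k-2}<n$. Also $n\leq k2^{k-1}\leq4^{k-1}$, so $k-1\geq\frac12\log_2n$. Therefore
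\[
\SP(M_n)\leq2^k<\frac{4n}{k-1}\leq\frac{8n}{\log_2n}~,
\]
which is \eqref{eq-log}.\qed

\subsection{Sampling a matching from a dense graph: proof of \eqref{eq-dense}}
As in \cite{AABL}, the argument applies to a general graph, and we state it that way.

\begin{lemma}\label{lem-sample}
Let $D\geq1$ and $m\geq\sqrt{2D}$ be integers, and let $G=(V,E)$ be a graph of maximum degree at most $D$. Suppose that $G$ is labeled by nonzero integers, with at most $m$ sums and at most $m$ products. Then $G$ contains a matching with at least $|E|/(16D)$ edges, at most $m/\sqrt{2D}$ sums and at most $m/\sqrt{2D}$ products.
\end{lemma}

\begin{proof}
Let $r=\lfloor m/\sqrt{2D}\rfloor$ and $p=r/m$. Since $\lfloor x\rfloor\geq x/2$ for $x\geq1$,
\[
\frac1{8D}\leq p^2\leq\frac1{2D}~.
\]
Enlarge the set of sums and the set of products to have exactly $m$ elements each, and choose from them, uniformly and independently, subsets $S$ and $P$ of size $r$. Say that an edge \emph{survives} if its sum is in $S$ and its product is in $P$. Each edge survives with probability $p^2$.

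Two edges with a common endpoint have different sums and different products, because the labels are distinct and nonzero. They therefore both survive with probability
\[
\Big(\frac{r(r-1)}{m(m-1)}\Big)^2\leq p^4~.
\]
Every edge meets fewer than $2D$ others, so there are at most $D|E|$ unordered pairs of this kind. Whenever both edges of such a pair survive, delete one of them. The remaining surviving edges form a matching with at most $r$ sums and at most $r$ products, and its expected size is at least
\[
|E|p^2-D|E|p^4\geq\frac{|E|p^2}{2}\geq\frac{|E|}{16D}~.
\]
Some choice of $S$ and $P$ thus gives the required matching.
\end{proof}

We now deduce \eqref{eq-dense}. For $n=2,3$ it follows from $\SP(M_n)\leq n$, so let $n\geq4$. Take a labeling of $K_n$ that attains $m=\SP(K_n)$. The edges at any one vertex have distinct sums, so $m\geq n-1\geq\sqrt{2(n-2)}$. Remove one vertex, choosing the vertex labeled $0$ if there is one, and apply Lemma~\ref{lem-sample} to the remaining $K_{n-1}$ with $D=n-2$. We obtain at least $(n-1)/32$ disjoint pairs of nonzero integers, with at most $m/\sqrt{2n-4}\leq m/\sqrt n$ sums and at most that many products.

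Let $L$ be an integer exceeding the absolute values of all these labels, and take the dilates of this family of pairs by $L^j$ for $j=0,\ldots,42$. The labels in the $j$-th dilate have absolute values in $[L^j,L^{j+1})$, so the dilates are disjoint. Together they contain at least $43(n-1)/32\geq n$ pairs, with at most $43m/\sqrt n$ sums and at most that many products. Keeping $n$ of the pairs gives \eqref{eq-dense}, and Theorem~\ref{thm-main} follows.\qed

\begin{remark*}
For nonzero labels, Lemma~\ref{lem-sample} also recovers the more general Theorem~2.3 of \cite{AABL}. If $G$ has $N$ vertices and average degree at least $d$, the lemma gives the same $Nd/(32D)$ edges, with $m/\sqrt{2D}$ sums and products in place of $2m/\sqrt D$. That theorem assumes that $N$ is large, $D\geq10(\log N)^2$, $d\geq5\sqrt D$ and $m\leq Nd/(16\sqrt D)$. We need only $m\geq\sqrt{2D}$, which follows from $d\geq5\sqrt D$ because $m\geq d$.
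\end{remark*}

\section{Concluding remarks and open problems}\label{sec-conclusion}

The definition of $\SP$ places no restriction on the size of the labels, and Lemma~\ref{lem-cube} uses this freedom. Its labels can be as large as $\exp(\Theta(n/\log n))$, whereas those in the construction of \cite{AABL} are $O(n)$. It would be interesting to know how few sums and products are possible with labels of linear size.

Both bounds in Theorem~\ref{thm-main} are consistent with the conjecture of \cite{AABL} that $\SP(M_n)=n^{1-o(1)}$. By \eqref{eq-dense}, that conjecture would give $\SP(K_n)\geq n^{3/2-o(1)}$.

\end{document}
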